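\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\large\bf The angular dependence of giant magnetoresistance in semi-classical approaches}
\medskip

Semi-classical theories of giant magnetoresistance descend from the work of Camley and Barna\'s \cite{camley}. Shi \cite{shi} observed that their matching rule omits spin interference unless the angle $\theta$ between the magnetizations is $0$ or $\pi$, and concluded that other angles call for a quantum theory. Here I keep the interference terms and determine which conductance curves the standard semi-classical theories can then produce. With $c=\cos\theta$ and $G_{\rm lin}=G(0)\cos^2(\theta/2)+G(\pi)\sin^2(\theta/2)$, the answer is
\begin{equation}
G(\theta)=G_{\rm lin}(\theta)\mp\sin^2\theta\int\frac{d\nu(t)}{1-tc},
\label{law}
\end{equation}
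where $\nu$ is a finite {\em positive} measure on $-1<t<1$. The minus sign holds for current in the plane of a spin valve (CIP), and the plus sign for perpendicular current (CPP). I show that there is no further restriction on the shape of the curve. I also give an optimal bound on the error caused by the omitted terms, and show that the CPP law fails once orbital phases are kept. The magnetizations are rigid throughout, and spin--orbit anisotropy is neglected.

Spin coherence has been built into semi-classical theory before, in the circuit theory of Brataas, Nazarov and Bauer \cite{bnb} and in the matrix Boltzmann equation solved numerically by Stiles and Zangwill \cite{sz}. Closed formulas for $G(\theta)$ are known for particular CPP structures \cite{bnb,hernando,slon,manschot,kovalev}, and quantum calculations exist for particular models \cite{quantum}. The closest earlier statement that I know is $G\geq G_{\rm lin}$ for one normal node between two ferromagnets \cite{bnb}. The integral in Eq.~(\ref{law}) is the one that represents operator convex functions \cite{kraus}. The idea of extracting such a representation from a resolvent comes from the theory of composites \cite{bergman}.

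The spin state of the electrons in one channel is described by a Hermitian matrix
\begin{equation}
g=(n+{\bf S}\cdot\boldsymbol\sigma)/\sqrt2,\qquad
\langle g,g'\rangle={\rm Tr}\,gg'=nn'+{\bf S}\cdot{\bf S}'.
\end{equation}
Its diagonal elements along an axis ${\bf m}$ are $(n\pm{\bf S}\cdot{\bf m})/\sqrt2$. Multiplying the off-diagonal element $g_{\downarrow\uparrow}$ by $A+iB$ changes the transverse spin ${\bf S}_\perp$ into $A{\bf S}_\perp+B\,{\bf m}\times{\bf S}_\perp$. For two magnetizations ${\bf m}_1,{\bf m}_2$ with $0<\theta<\pi$, put
\begin{equation}
{\bf e}_1=\frac{{\bf m}_2-c\,{\bf m}_1}{\sin\theta},\qquad
{\bf e}_2=\frac{{\bf m}_1-c\,{\bf m}_2}{\sin\theta},\qquad
{\bf e}_y=\frac{{\bf m}_1\times{\bf m}_2}{\sin\theta},
\end{equation}
and $p_i={\bf S}\cdot{\bf m}_i$, $q_i={\bf S}\cdot{\bf e}_i$, $y={\bf S}\cdot{\bf e}_y$. Let $p=(p_1,p_2)$ and $q=(q_1,q_2)$, and let $X$ exchange the two members of a pair. The change of quantization axis reads
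\begin{equation}
Xp=c\,p+q\sin\theta.
\label{axis}
\end{equation}
The last term is the interference term of Ref.~\cite{shi}.

Both signs in Eq.~(\ref{law}) follow from one algebraic statement. Let $n$ and each component of ${\bf S}$ be real vectors of length $d$, with one entry per channel or node, and write $V=(n,{\bf S})$. For $i=1,2$ let an operator $Y_i$ act as follows. On $(n,p_i)$ it is a real symmetric matrix $L_i$, whose spin--spin block I call $Z_i$. On the spin transverse to ${\bf m}_i$ it is $A_i+B_i\,{\bf m}_i\times$, with real symmetric $d\times d$ matrices $A_i,B_i$. Let $j=j_1+j_2$, where $j_i$ has only a charge component and a spin component along ${\bf m}_i$. These matrices and components are independent of $\theta$. Inequalities between matrices refer to their quadratic forms.

{\em Suppose that
\begin{equation}
A_1\geq Z_1,\qquad A_2\geq Z_2,
\label{dom}
\end{equation}
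and that, for all $V\neq0$ and $0\leq\theta\leq\pi$,
\begin{equation}
\langle V,(Y_1+Y_2)V\rangle>0.
\label{pos}
\end{equation}
Then $F(\theta)=\langle j,(Y_1+Y_2)^{-1}j\rangle$ has the form (\ref{law}) with the minus sign, and $\nu$ consists of at most $2d$ point masses.}

To prove this, take $0<\theta<\pi$ and use $(n,p,y)$ as coordinates of $V$. We must solve $\langle V',(Y_1+Y_2)V\rangle=\langle V',j\rangle$ for all $V'$. The left side is
\begin{multline}
\sum_i\langle(n',p_i'),L_i(n,p_i)\rangle+\sum_i\langle q_i',A_iq_i\rangle
+\langle y',(A_1+A_2)y\rangle\\
+\langle y',B_1q_1-B_2q_2\rangle-\langle B_1q_1'-B_2q_2',y\rangle .
\end{multline}
By Eq.~(\ref{pos}), both $A_1+A_2$ and the charge--charge block of $L_1+L_2$ are positive definite, so $n$ and $y$ can be eliminated. Eliminating $n$ leaves the symmetric matrix $Q$ defined by
\begin{equation}
\langle p,Qp\rangle=\min_n\sum_i\langle(n,p_i),L_i(n,p_i)\rangle .
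\end{equation}
It also produces a source $h$ for $p$ and an additive term $F_0$ in $F$. None of $Q,h,F_0$ depends on $\theta$. Eliminating $y$ leaves the symmetric matrix $P$ defined by
\begin{equation}
\langle q,Pq\rangle=\sum_i\langle q_i,A_iq_i\rangle
+\big\|(A_1+A_2)^{-1/2}(B_1q_1-B_2q_2)\big\|^2 .
\end{equation}
Thus precession, which is antisymmetric in the original equations, survives only as a positive term. With Eq.~(\ref{axis}),
\begin{equation}
F=F_0+\langle h,T^{-1}h\rangle,\qquad
T=Q+\frac{(X-c)P(X-c)}{1-c^2}.
\end{equation}
Applying Eq.~(\ref{pos}) with $y=0$ and the minimizing $n$ shows that $T>0$. The choice $n=0$, together with Eq.~(\ref{dom}), gives $Q\leq Z_1\oplus Z_2\leq A_1\oplus A_2\leq P$. Hence $N=P-Q\geq0$.

The matrix $\bar P=P+XPX$ commutes with $X$. It is positive definite, because it is at least $(A_1+A_2)\oplus(A_1+A_2)$. From $X^2=1$ we have
\begin{equation}
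(X-c)P(X-c)+(1-c^2)P=(1-cX)\bar P
\end{equation}
and $(1-cX)(1+cX)=1-c^2$. Therefore
\begin{equation}
T=D^{-1}-N,\qquad D=(1+cX)\bar P^{-1}.
\end{equation}
The point of this form is that $D$ is positive and {\em linear} in $c$. Since $T>0$, the matrix $W=1-N^{1/2}DN^{1/2}$ is positive definite for $|c|<1$, and
\begin{equation}
T^{-1}=D+DN^{1/2}W^{-1}N^{1/2}D .
\end{equation}
Write $W=W_0^{1/2}(1-cK)W_0^{1/2}$, where $W_0$ is the value at $c=0$. The matrix $K$ is symmetric, with eigenvalues $t_k$ in $[-1,1]$. The vector $W_0^{-1/2}N^{1/2}Dh$ is linear in $c$, so it can be written as $(1-cK)\alpha+c\gamma$ with constant vectors $\alpha,\gamma$. Substitution gives
\begin{align}
F&=F_0+\langle h,Dh\rangle+\langle\alpha,(1-cK)\alpha\rangle+2c\langle\alpha,\gamma\rangle
+c^2\langle\gamma,(1-cK)^{-1}\gamma\rangle\nonumber\\
&=a_0+a_1c+\sum_k\frac{\gamma_k^2\,c^2}{1-t_kc},
\label{spectral}
\end{align}
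where $\gamma_k$ are the components of $\gamma$ in an orthonormal eigenbasis of $K$. By Eq.~(\ref{pos}), $F$ is continuous on $0\leq\theta\leq\pi$, so $\gamma_k=0$ whenever $t_k=\pm1$. Finally,
\begin{equation}
\frac{c^2}{1-tc}=\frac{1+tc}{1-t^2}-\frac{1}{1-t^2}\,\frac{1-c^2}{1-tc}.
\end{equation}
This gives the required form, with mass $\gamma_k^2/(1-t_k^2)$ at $t_k$, and completes the proof.

The form (\ref{law}) is preserved by sums and integrals over channels. It is also preserved by uniform limits. Indeed, the total mass of $\nu$ is $|G-G_{\rm lin}|$ at $\theta=\pi/2$, so a subsequence of the measures converges weakly on $[-1,1]$. A limiting mass at $t=\pm1$ is impossible, since it would make the limit discontinuous at $\theta=0$ or $\pi$.

I now apply the statement to CIP transport in the model of Refs.~\cite{camley,hood}. The layers have parabolic bands and relaxation times, both of which may depend on the layer and on spin. There is no spin flip. Boundaries scatter partly specularly and partly diffusely, with coefficients that may depend on spin and on the angle of incidence. A plane in the nonmagnetic spacer divides the film into two stacks. Stack $i$ may contain any number of layers, magnetized along $\pm{\bf m}_i$ or nonmagnetic.

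The distribution is odd in the velocity $v_x$ along the field, so diffuse scattering is a pure loss and each in-plane momentum ${\bf k}_\parallel$ is an independent channel. In units of $eE$, the diagonal elements for motion along $\pm z$ obey
\begin{equation}
\pm\frac{\partial g^\pm_\sigma}{\partial z}+\frac{g^\pm_\sigma}{|v_z|\tau_\sigma}=\frac{v_x}{|v_z|},
\end{equation}
and the sheet conductance is
\begin{equation}
G=\frac{e^2}{2\pi\hbar}\int\frac{d^2k_\parallel}{(2\pi)^2}\,{\cal G},\qquad
{\cal G}=\sum_{\sigma,\pm}\int dz\,\frac{v_x}{|v_z|}\,g^\pm_\sigma .
\end{equation}
Channels that do not propagate in the spacer contribute a constant.

The off-diagonal element has no source. Each flight, reflection or transmission multiplies $g_{\uparrow\uparrow},g_{\downarrow\downarrow},g_{\downarrow\uparrow}$ by factors $f_\uparrow,f_\downarrow,f_\perp$. Positivity of density matrices requires $|f_\perp|^2\leq f_\uparrow f_\downarrow$, and I assume nothing else about $f_\perp$. Any amount of precession and dephasing is thus allowed. Summing over the paths that enter a stack and return gives a map $\Phi$, which multiplies the three elements by $R_\uparrow,R_\downarrow,r$. The Cauchy--Schwarz inequality for this sum yields
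\begin{equation}
|r|^2\leq R_\uparrow R_\downarrow .
\label{cp}
\end{equation}
I take $R_\sigma<1$, as is the case whenever the spacer scatters.

Let $u$ and $w$ be the distributions leaving stacks 1 and 2. Then
\begin{equation}
u=s_1+\Phi_1w,\qquad w=s_2+\Phi_2u,\qquad
{\cal G}={\cal G}_0+\langle s_1,w\rangle+\langle s_2,u\rangle .
\label{cip}
\end{equation}
Here $s_i$ is the distribution generated by the field inside stack $i$, and is diagonal along ${\bf m}_i$. The term ${\cal G}_0$ is the current without incoming electrons, and is independent of $\theta$. The same $s_i$ appears in the current because the factor $v_x/|v_z|$ both generates and weighs the distribution, and a path has the same probability as its reverse. Introduce
\begin{equation}
V=\frac{u+w}{2},\quad J=\frac{u-w}{2},\quad
Y_i=\frac{1-\Phi_i}{1+\Phi_i},\quad j_i=(1+\Phi_i)^{-1}s_i .
\label{cayley}
\end{equation}
Equations~(\ref{cip}) become $J=j_1-Y_1V$ and $-J=j_2-Y_2V$, so that $(Y_1+Y_2)V=j$. Using $1+Y_i=2(1+\Phi_i)^{-1}$, we find
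\begin{equation}
{\cal G}={\cal G}_0-\sum_i\langle s_i,j_i\rangle+2F(\theta).
\end{equation}
Condition (\ref{pos}) holds because $\|\Phi_i\|<1$. To check condition (\ref{dom}), write $R_\sigma=e^{-2\kappa_\sigma}$. Equation~(\ref{cp}) and the concavity of $\tanh$ on $[0,\infty]$ give, for each stack,
\begin{equation}
A=\frac{1-|r|^2}{|1+r|^2}\geq\frac{1-|r|}{1+|r|}
\geq\tanh\frac{\kappa_\uparrow+\kappa_\downarrow}{2}
\geq\frac{\tanh\kappa_\uparrow+\tanh\kappa_\downarrow}{2}=Z .
\label{tanh}
\end{equation}
Integration over ${\bf k}_\parallel$ proves Eq.~(\ref{law}) with the minus sign.

This includes an infinite superlattice of mirror-symmetric layers with alternating magnetizations, since the midplanes of the magnetic layers act as specular boundaries. It cannot include all finite multilayers. Take three nonreflecting magnetic layers, the outer two along ${\bf m}_1$ with opposite spin asymmetries. Let the middle one, along ${\bf m}_2$, have spin-independent transport coefficients and absorb transverse spin. The spin is then projected twice on its way across, and the angular part of $G$ is a negative multiple of $c^2$, which has the other sign in Eq.~(\ref{law}).

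The rule of Camley and Barna\'s can now be compared with the full solution. If $r_1=r_2=0$, each distribution is diagonal along the axis of the stack that it leaves. The last term of Eq.~(\ref{axis}) then vanishes where it is needed, and Eqs.~(\ref{cip}) reduce to their rule. That rule is therefore exact at {\em every} angle when the stacks absorb transverse spin, an assumption familiar from the theory of spin transfer \cite{slon}. In general, let $\epsilon=\max|r_i|$, and let $b_i$ be the spin component along ${\bf m}_i$ that leaves stack $i$ in the Camley--Barna\'s solution. Then
\begin{equation}
|{\cal G}-{\cal G}_{\rm CB}|\leq\frac{\epsilon}{1-\epsilon}\,(b_1^2+b_2^2)\sin^2\theta .
\label{error}
\end{equation}

To see this, put $\psi=(w,u)$ and $s=(s_1,s_2)$. Split $\Phi_1\oplus\Phi_2$ into its longitudinal and transverse parts $\Phi_\parallel$ and $\Phi_\perp$, and let $\Pi$ project on the transverse components. The full solution obeys $(X-\Phi_\parallel)\psi=s+\Phi_\perp\psi$, and the Camley--Barna\'s solution obeys $(X-\Phi_\parallel)\psi^0=s$. Since $X-\Phi_\parallel$ is symmetric,
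\begin{equation}
{\cal G}-{\cal G}_{\rm CB}=\langle s,\psi-\psi^0\rangle=\langle\Pi\psi^0,\Phi_\perp\psi\rangle .
\label{diff}
\end{equation}
The difference $\eta=\psi-\psi^0$ satisfies $X\eta=\Phi_\parallel\eta+\Phi_\perp\psi$, and the two terms on the right are orthogonal. Hence
\begin{equation}
\|\eta\|^2\leq\|(1-\Pi)\eta\|^2+\epsilon^2\|\Pi\psi\|^2 .
\end{equation}
It follows that $\|\Pi\eta\|\leq\epsilon\|\Pi\psi\|$, and so $\|\Pi\psi\|\leq\|\Pi\psi^0\|/(1-\epsilon)$. Inserting this and $\|\Pi\psi^0\|^2=(b_1^2+b_2^2)\sin^2\theta$ into Eq.~(\ref{diff}) proves the bound.

The constant in Eq.~(\ref{error}) is optimal. For identical stacks with real $r$, let $b$ be the value of $b_1$ in the full solution. Because ${\bf e}_1\cdot{\bf e}_2=-c$, the incoming transverse spin is $b\sin\theta/(1+rc)$, and Eq.~(\ref{diff}) equals $2r\,b\,b_1\sin^2\theta/(1+rc)$. As $\theta\to0$ we have $b\to b_1$, so for $r=-\epsilon$ the ratio of the two sides of Eq.~(\ref{error}) tends to one.

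For CPP transport, consider first any finite connected circuit in the sense of Ref.~\cite{bnb}, between reservoirs at potentials 1 and 0. It may have any number of normal nodes, and of ferromagnetic nodes along ${\bf m}_1$ or ${\bf m}_2$. The latter carry only diagonal distributions. Normal nodes are joined by spin-independent conductances, and ferromagnetic nodes with a common axis by positive spin-dependent ones. Any node may have isotropic spin relaxation. A contact between a normal and a ferromagnetic node has conductances $G_\uparrow,G_\downarrow>0$ and a complex mixing conductance $G_{\uparrow\downarrow}$. Unitarity of its scattering matrix implies \cite{bnb}
\begin{equation}
{\rm Re}\,G_{\uparrow\downarrow}\geq(G_\uparrow+G_\downarrow)/2 .
\label{unit}
\end{equation}

Let $V$ collect the potentials of the normal nodes, and eliminate the ferromagnetic ones. With the reservoirs grounded, the quadratic form $L_i$ is the longitudinal dissipation in the ferromagnets along ${\bf m}_i$ and in their contacts, minimized over their internal potentials. Setting these potentials to zero instead shows that $Z_i$ is at most the diagonal matrix whose entries are the sums of $(G_\uparrow+G_\downarrow)/2$ over the contacts at each node. The matrix $A_i$ is the same sum of ${\rm Re}\,G_{\uparrow\downarrow}$. Thus Eq.~(\ref{unit}) gives Eq.~(\ref{dom}). The nonmagnetic elements have $A=Z$ and $B=0$ along any axis, and may be added to $Y_1$. Condition (\ref{pos}) holds because every node is connected to a reservoir.

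Kirchhoff's laws are $(Y_1+Y_2)V=j$, where $j$ is the current injected by the first reservoir when $V=0$. The longitudinal conductance matrices are symmetric, so the current leaving that reservoir is a constant minus $\langle j,V\rangle$. Therefore
\begin{equation}
G={\rm const}-F(\theta),
\label{cpp}
\end{equation}
which is Eq.~(\ref{law}) with the plus sign.

Conductances renormalized for highly transparent interfaces \cite{bauer} need not obey Eq.~(\ref{unit}). Such interfaces can be treated with the Boltzmann equation itself, including the scattering-in terms. Take a trilayer of the kind studied in Ref.~\cite{sz}, with specular interfaces, isotropic impurity scattering, and ferromagnets that absorb the transverse spin transmitted into them. Replace ${\bf k}_\parallel$ by an arbitrary finite mesh. Let ${\cal R}$ be the symmetric, flux-normalized reflection matrix, in channel and spin, of the part of an electrode lying between a given plane and its reservoir. At the reservoir ${\cal R}=0$. Inside a layer it obeys the invariant-imbedding equation \cite{chandra}
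\begin{equation}
d{\cal R}/dz=C+{\cal R}C{\cal R}-\Lambda{\cal R}-{\cal R}\Lambda .
\end{equation}
The symmetric matrix $\Lambda$ describes extinction and forward scattering, and $C$ describes backscattering. Isotropy means $C_{k\sigma,k'\sigma'}=a_{k\sigma}\Gamma_{\sigma\sigma'}a_{k'\sigma'}$, with scattering rates $\Gamma_{\sigma\sigma'}$. I assume $\Gamma_{\uparrow\downarrow}^2\leq\Gamma_{\uparrow\uparrow}\Gamma_{\downarrow\downarrow}$, which holds when spin flips are rarer than ordinary collisions. Then $C\geq0$, so $e^{\Lambda z}{\cal R}e^{\Lambda z}$ increases with $z$, and ${\cal R}\geq0$ is preserved across the layer.

An interface with diagonal reflection matrices $\rho,\rho'$ on its two sides and transmission matrix ${\cal T}$ replaces ${\cal R}$ by
\begin{equation}
\rho+{\cal T}^{\,T}\sum_{l\geq0}{\cal R}(\rho'{\cal R})^l\,{\cal T}\;\geq\;\rho\;\geq\;0 ,
\end{equation}
since every term of the sum is positive semidefinite. Seen from the spacer, therefore, ${\cal R}\geq\rho$. Transverse spin is reflected by the last interface alone, with $|r|^2\leq\rho_\uparrow\rho_\downarrow$ in each channel. The matrix $L=2(1+{\cal R})^{-1}-1$ decreases with ${\cal R}$, so $Z$ is at most its value for ${\cal R}=\rho$. Equation~(\ref{tanh}), applied to $\rho_\uparrow,\rho_\downarrow,r$, then gives $A\geq Z$.

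A scattering spacer, with matrix $\Sigma$ from incoming to outgoing distributions, contributes the spin-isotropic admittance $(1-\Sigma)(1+\Sigma)^{-1}\geq0$ between its two faces. For a ballistic spacer the faces are identified. I assume that an electron incident on an electrode in any channel has a nonzero probability of reaching its reservoir, which gives Eq.~(\ref{pos}). The variables $V$ and $J$ of Eq.~(\ref{cayley}), defined at each face, obey Kirchhoff's laws. Equation~(\ref{cpp}) follows as before, up to a positive unit of conductance. The plus sign thus holds for this Boltzmann theory on every mesh.

Conversely, Eq.~(\ref{law}) is the only restriction. Its kernel $\sin^2\theta/(1-tc)$ is at most 2, and is uniformly continuous when $t$ stays away from $\pm1$. Any such curve is therefore a uniform limit of curves with finitely many point masses, all at $t\neq0$, and it suffices to construct those.

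For CPP, one normal node between two equal contacts with $G_{\uparrow\downarrow}=(G_\uparrow+G_\downarrow)/2$ has conductance \cite{bnb}
\begin{equation}
\frac{G_\uparrow+G_\downarrow}{2}-\frac{(G_\uparrow-G_\downarrow)^2}{2(G_\uparrow+G_\downarrow)}\sin^2\frac\theta2 .
\end{equation}
As $G_\downarrow\to0$ this becomes $a\cos^2(\theta/2)$, with arbitrary $a>0$. Exchanging the spins in one contact gives $a'\sin^2(\theta/2)$. Joined in series through a node with infinitely fast spin relaxation, the two elements have conductance
\begin{equation}
\frac{aa'}{2(a+a')}\,\frac{\sin^2\theta}{1-tc},\qquad t=\frac{a'-a}{a'+a}.
\end{equation}
Parallel connection of these three kinds of element gives arbitrary $G(0)\geq0$, $G(\pi)\geq0$ and point masses. Hence {\em the uniform limits of circuit conductances are exactly the nonnegative functions (\ref{law}) with the plus sign.}

For CIP, take a trilayer with diffuse outer surfaces and a spacer of negligible thickness, and divide the ${\bf k}_\parallel$ plane into rings. In one ring let both interfaces scatter spin-down electrons diffusely. Let them reflect spin-up electrons with probability $R=2t/(1+t)$, where $0\leq t<1$, and transmit them with an adjustable probability not exceeding $1-R$. Each $s_i$ then has a single entry $s_\uparrow$, proportional to this transmission probability, and Eqs.~(\ref{cip}) give
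\begin{equation}
{\cal G}-{\cal G}_0=\frac{2s_\uparrow^2\cos^2(\theta/2)}{1-R\cos^2(\theta/2)}
=s_\uparrow^2\,\frac{(1+t)(1+c)}{1-tc}.
\end{equation}
For $t>0$ this is a point mass $s_\uparrow^2\,t(1+t)/(1-t)$ at $t$, and for $t=0$ it is linear in $c$. Exchanging the spins at one interface reverses $c$. Using several rings, and making the interfaces diffuse elsewhere, we obtain any slope and any finite set of masses at $t\neq0$, up to a common factor. Hence {\em every function (\ref{law}) with the minus sign is a uniform limit of CIP curves, after a positive rescaling and the addition of a constant.} These films have $r_i=0$. Spin interference can therefore change the curve of a given film, but it creates no new shapes.

The result can be compared with angular measurements without fitting any material parameter. Since $c^2/(1-tc)$ has second derivative $2/(1-tc)^3$, the CIP conductance is convex in $\cos\theta$ and the CPP conductance is concave. In particular, the noncollinear minimum of the CPP resistance found in Ref.~\cite{manschot} is unique when it occurs, and a noncollinear maximum is impossible. Moreover, with $\Delta=|G(\pi/2)-\frac12G(0)-\frac12G(\pi)|$, the bounds $1-|c|\leq1-tc\leq1+|c|$ give
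\begin{equation}
(1-|\cos\theta|)\,\Delta\;\leq\;|G(\theta)-G_{\rm lin}(\theta)|\;\leq\;(1+|\cos\theta|)\,\Delta .
\end{equation}
Three measurements thus confine the entire curve, and the constructions above show that the factors cannot be improved. If the linear law holds at one intermediate angle, it holds at all angles. Data are often described by the form \cite{slon,kovalev}
\begin{equation}
\frac{1/G(\theta)-1/G(0)}{1/G(\pi)-1/G(0)}=\frac{1-c}{2+\chi(1+c)},\qquad\chi>-1.
\end{equation}
Whenever it applies and $G(0)>G(\pi)$, Eq.~(\ref{law}) at $\theta=\pi/2$ requires $\chi\leq G(0)/G(\pi)-1$ for CIP, and $\chi\geq G(0)/G(\pi)-1$ for CPP.

Finally, the CPP law marks where a quantum approach is really needed. Consider a phase-coherent channel between two mirrors with reflection amplitudes $\sqrt R\,{\bf m}_i\cdot\boldsymbol\sigma$ and round-trip orbital phase $\varphi$. The matrix $({\bf m}_1\cdot\boldsymbol\sigma)({\bf m}_2\cdot\boldsymbol\sigma)$ has eigenvalues $e^{\pm i\theta}$, so the Landauer transmission is
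\begin{equation}
\sum_\pm\frac{(1-R)^2}{|1-Re^{i(\varphi\pm\theta)}|^2}.
\end{equation}
Up to a constant factor, this is a sum of two Poisson kernels. Let $f$ be any nonnegative, even, continuous, $2\pi$-periodic function other than zero, and connect in parallel many channels whose phases have density proportional to $f(\varphi)$. As the number of channels grows and then $R\to1$, the suitably rescaled conductance tends uniformly to $f(\theta)$. Coherent transport therefore obeys no shape law at all. Spin interference at a general angle lies within semi-classical theory and obeys Eq.~(\ref{law}), whereas orbital interference can violate it.

\begin{thebibliography}{99}
\bibitem{camley} R. E. Camley and J. Barna\'s, Phys. Rev. Lett. {\bf 63}, 664 (1989); J. Barna\'s, A. Fuss, R. E. Camley, P. Gr\"unberg and W. Zinn, Phys. Rev. B {\bf 42}, 8110 (1990).
\bibitem{shi} Y. Shi, arXiv:cond-mat/9509074 (1995).
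\bibitem{bnb} A. Brataas, Yu. V. Nazarov and G. E. W. Bauer, Phys. Rev. Lett. {\bf 84}, 2481 (2000); Eur. Phys. J. B {\bf 22}, 99 (2001).
\bibitem{sz} M. D. Stiles and A. Zangwill, J. Appl. Phys. {\bf 91}, 6812 (2002).
\bibitem{hernando} D. Huertas Hernando, Yu. V. Nazarov, A. Brataas and G. E. W. Bauer, Phys. Rev. B {\bf 62}, 5700 (2000).
\bibitem{slon} J. C. Slonczewski, J. Magn. Magn. Mater. {\bf 159}, L1 (1996); {\bf 247}, 324 (2002).
\bibitem{manschot} J. Manschot, A. Brataas and G. E. W. Bauer, Phys. Rev. B {\bf 69}, 092407 (2004).
\bibitem{kovalev} A. A. Kovalev, G. E. W. Bauer and A. Brataas, Phys. Rev. B {\bf 73}, 054407 (2006).
\bibitem{quantum} A. Vedyayev {\it et al.}, Europhys. Lett. {\bf 25}, 465 (1994); Phys. Rev. B {\bf 55}, 3728 (1997); K. Wang, S. Zhang and P. M. Levy, Phys. Rev. B {\bf 54}, 11965 (1996); J. Barna\'s, O. Baksalary and A. Fert, Phys. Rev. B {\bf 56}, 6079 (1997).
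\bibitem{kraus} F. Kraus, Math. Z. {\bf 41}, 18 (1936); J. Bendat and S. Sherman, Trans. Amer. Math. Soc. {\bf 79}, 58 (1955).
\bibitem{bergman} D. J. Bergman, Phys. Rep. {\bf 43}, 377 (1978); K. Golden and G. Papanicolaou, Commun. Math. Phys. {\bf 90}, 473 (1983).
\bibitem{hood} R. Q. Hood and L. M. Falicov, Phys. Rev. B {\bf 46}, 8287 (1992).
\bibitem{bauer} G. E. W. Bauer, Y. Tserkovnyak, D. Huertas-Hernando and A. Brataas, Phys. Rev. B {\bf 67}, 094421 (2003).
\bibitem{chandra} S. Chandrasekhar, {\it Radiative Transfer} (Clarendon Press, Oxford, 1950).
\end{thebibliography}

\end{document}
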